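\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\e{\varepsilon}
\newcommand\dmu{\,\mathrm{d}\mu}
\newcommand\T{\mathcal{T}}
\newcommand\cS{\mathcal{S}}
\newcommand\M{\mathcal{M}}

\numberwithin{equation}{section}

\begin{document}

\title[Multilinear maximal operator]{A short proof of the sharp weighted estimate for the multilinear maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ga\l\k{a}zka, Jiao, Os\k{e}kowski and Wu recently found the best constant in the weighted $L^{p_1}\times\ldots\times L^{p_m}\to L^p$ bound for the multilinear maximal operator on a probability space with a tree. We give a short, self-contained proof of their theorem, including sharpness on every tree. The Bellman function, the testing condition and the Carleson embedding theorem are replaced by a summation by parts in a finite sum.
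\end{abstract}

\maketitle

\section{Introduction}
Since the work of Hardy and Littlewood \cite{HL}, maximal functions have been a standard means of controlling other operators of harmonic analysis. Their dyadic models are among the few such objects whose norms can be computed exactly, even in the presence of weights. This note concerns one result of that kind, proved in \cite{GJOW}, and its aim is to show that the result has an elementary proof. We begin with the setting and the earlier work.

\smallskip

\emph{Linear case.} Let $M$ be the dyadic maximal operator on $\R^N$, and write $\langle \psi\rangle_Q$ for the mean of $\psi$ over $Q$. For $1<p<\infty$, the norm of $M$ on $L^p$ equals $p'=p/(p-1)$. By Muckenhoupt's theorem \cite{Mu}, $M$ is bounded on $L^p(w)$ exactly when
$$ [w]_{A_p}=\sup_Q\,\langle w\rangle_Q\langle w^{1-p'}\rangle_Q^{p-1}<\infty.$$
Buckley \cite{Bu} showed that the norm grows at most like $[w]_{A_p}^{1/(p-1)}$, and that the exponent cannot be lowered. The exact bound is due to Os\k{e}kowski \cite{Os}: the supremum of $\|M\|_{L^p(w)\to L^p(w)}$ over the weights with $[w]_{A_p}\leq c$ is $p/(p-1-d)$, where $d\in[0,p-1)$ solves $c(1+d)(1-d/(p-1))^{p-1}=1$. His proof uses a Bellman function.

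\smallskip

\emph{Multilinear case.} From now on, $\vec P=(p_1,\ldots,p_m)\in(1,\infty)^m$ is fixed and $1/p=\sum_j1/p_j$. Given a countable family $\T$ of sets of finite positive measure in a measure space $(X,\mu)$, put
$$ \M\vec f=\sup_{Q\in\T}\,\prod_{j=1}^m\langle|f_j|\rangle_Q\,\chi_Q .$$
For a vector $\vec w=(w_1,\ldots,w_m)$ of weights (positive measurable functions), put $\sigma_j=w_j^{1-p_j'}$, $v_{\vec w}=\prod_j w_j^{p/p_j}$ and
$$ [\vec w]_{A_{\vec P}}=\sup_{Q\in\T}\,\langle v_{\vec w}\rangle_Q\prod_{j=1}^m\langle\sigma_j\rangle_Q^{p/p_j'}.$$
This number is at least $1$ by H\"older's inequality, and $\vec w\in A_{\vec P}$ means that it is finite. We write $\|\M\|_{\vec w}$ for the norm of $\M$ from $L^{p_1}(w_1)\times\ldots\times L^{p_m}(w_m)$ to $L^p(v_{\vec w})$.

In the Euclidean setting, Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT} proved that $\|\M\|_{\vec w}<\infty$ if and only if $\vec w\in A_{\vec P}$. After partial results of Dami\'an, Lerner and P\'erez \cite{DLP}, the optimal power of the characteristic was shown to be $\max_jp_j'/p$ by Li, Moen and Sun \cite{LMS}. The exact bound was obtained in \cite{GJOW}, in the following framework, which goes back to Melas \cite{Me}.

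\begin{definition}
A \emph{tree} on a nonatomic probability space $(X,\mu)$ is a family $\T=\bigcup_{n\geq0}\T^n$ such that
\begin{itemize}
\item[(i)] $\T^0=\{X\}$, and $\T^{n+1}$ arises by partitioning each member of $\T^n$ into finitely many, and at least two, sets of positive measure;
\item[(ii)] $\max_{Q\in\T^n}\mu(Q)\to0$ as $n\to\infty$.
\end{itemize}
\end{definition}

To describe the constant, let
\begin{equation}\label{Gamma}
 \Gamma(\beta)=\frac1{1+\beta}\prod_{j=1}^m\Big(1-\frac{\beta}{p_j-1}\Big)^{-p/p_j'},\qquad 0\leq\beta<\min_jp_j-1.
\end{equation}
This function increases continuously from $1$ to $\infty$, because for $\beta>0$,
$$ (\log\Gamma)'(\beta)=\sum_{j=1}^m\frac p{p_j}\left(\frac1{1-\beta/(p_j-1)}-\frac1{1+\beta}\right)>0.$$
For $c\geq1$ we may therefore define
$$ \alpha=\Gamma^{-1}(c),\qquad K(c)=\prod_{j=1}^m\frac{p_j}{p_j-1-\alpha},$$
and $K$ is continuous and increasing. The result we are going to reprove is \cite[Theorem 1.3]{GJOW}.

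\begin{theorem}[Ga\l\k{a}zka, Jiao, Os\k{e}kowski and Wu]\label{mainthm}
Let $\T$ be a tree on a nonatomic probability space $(X,\mu)$. Every $\vec w\in A_{\vec P}$ satisfies
\begin{equation}\label{upper}
 \|\M\|_{\vec w}\leq K\big([\vec w]_{A_{\vec P}}\big).
\end{equation}
Moreover, given $c\geq1$ and $\e>0$, one can find $\vec w$ on $X$ with
\begin{equation}\label{lower}
 [\vec w]_{A_{\vec P}}\leq c\qquad\mbox{and}\qquad\|\M\|_{\vec w}>K(c)-\e.
\end{equation}
\end{theorem}

Our proof of \eqref{upper} uses only one property of $\T$: it is \emph{laminar}, meaning that any two members are disjoint or nested. So it gives the following statement at no extra cost.

\begin{theorem}\label{laminarthm}
The estimate \eqref{upper} holds for every countable laminar family $\T$ of sets of finite positive measure in an arbitrary measure space.
\end{theorem}

This covers the dyadic lattice of $\R^N$. It also covers the intervals $(0,t]$, $t\in\mathbb Q_+$, for which $\M\vec f(x)\geq\prod_j\frac1x\int_0^x|f_j|$. Hence the multilinear Hardy inequality of \cite[Theorem 1.4]{GJOW} is a special case, and needs no discretization.

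The proof of \eqref{upper} in \cite{GJOW}, which is the only one we know of, has three layers. A Bellman function of $m+2$ variables is shown to have certain size and monotonicity properties. These give a sharp testing estimate for $\M(\vec\sigma\chi_R)$, after a passage to the limit based on martingale convergence and on the higher integrability of the $\sigma_j$. Finally, the multilinear Carleson embedding theorem of Chen and Dami\'an \cite{CD} carries the estimate over to general $\vec f$. We need none of these. We regard the $A_{\vec P}$ condition as a reverse Jensen inequality for a convex function, subtract tangent planes of that function from $v_{\vec w}$, and sum by parts against $(\M\vec f)^p$ itself.

Several ingredients are borrowed, though all are proved below. The linearization of the maximal operator is that of Melas \cite{Me}. Nikolidakis \cite{Ni} combined it with summation by parts to prove the unweighted linear bound, in the spirit of Elliott's proof of Hardy's inequality \cite{El}; Step 3 of Section 3 is his argument. Passing to averages with respect to $\sigma_j\dmu$ is a classical device (see Sawyer \cite{Sa}). The instance of the arithmetic--geometric mean inequality in Lemma \ref{tangent} occurs in the proof of \cite[Lemma 2.1]{GJOW}. The extremal weights are also those of \cite{GJOW}; we only shorten their verification. What is new is Step 2 of Section 3.

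Section 2 contains two lemmas, from which \eqref{upper} is deduced in Section 3. Section 4 proves \eqref{lower}. In Section 5 we compare the argument with the Bellman function approach.

\medskip

\section{Tangent planes and summation by parts}
Fix $c>1$, so that $\alpha=\Gamma^{-1}(c)>0$. Set
$$ a_j=\frac p{p_j'},\qquad \lambda_j=1-\frac\alpha{p_j-1}>0,\qquad \Phi(y)=\prod_{j=1}^my_j^{-a_j}\quad\mbox{for }y\in(0,\infty)^m.$$
Directly from the definitions,
\begin{equation}\label{ids}
 1+\sum_{j=1}^ma_j=mp,\qquad a_j\lambda_j=a_j-\frac{\alpha p}{p_j},\qquad \Phi(\lambda)=c(1+\alpha).
\end{equation}
The function $\Phi$ is convex, since $\log\Phi$ is. Its tangent plane at a point $s$ is
$$ \ell_s(y)=\Phi(s)\Big(mp-\sum_{j=1}^ma_j\frac{y_j}{s_j}\Big),$$
so $\ell_s\leq\Phi$ and $\ell_s(s)=\Phi(s)$. We need one more upper bound for $\ell_s$.

\begin{lemma}\label{tangent}
For all $s,y\in(0,\infty)^m$,
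$$ c(1+\alpha)\,\ell_s(y)\leq\Phi(y)+\alpha\prod_{j=1}^m\frac{y_j^{p/p_j}}{(\lambda_js_j)^p}.$$
\end{lemma}
\begin{proof}
Put $y_j=\lambda_js_jx_j$ and divide by $c(1+\alpha)\Phi(s)=\prod_j(\lambda_js_j)^{-a_j}$. The claim becomes
$$ mp\leq\Phi(x)+\alpha\prod_{j=1}^mx_j^{p/p_j}+\sum_{j=1}^ma_j\lambda_jx_j .$$
This is the arithmetic--geometric mean inequality with weights $1,\alpha,a_1\lambda_1,\ldots,a_m\lambda_m$. Indeed, by \eqref{ids} the weights add up to $mp$, and the geometric mean is $1$ because $-a_j+\alpha p/p_j+a_j\lambda_j=0$ for every $j$.
\end{proof}

Now let $\cS$ be a finite laminar family of sets of positive measure. If $R\in\cS$ is not maximal, let $R^*$ be the smallest member of $\cS$ that strictly contains $R$. For $Q\in\cS$, let $E_Q$ be the set of points of $Q$ that lie in no smaller member of $\cS$. The sets $E_Q$ are pairwise disjoint, and $Q$ is the disjoint union of $E_Q$ and the sets $R$ with $R^*=Q$.

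\begin{lemma}\label{parts}
Suppose that functions $g_Q\in L^1(Q)$, $Q\in\cS$, satisfy $\langle g_R\rangle_R\leq0$ for all $R$, and $\langle g_R\rangle_R\leq\langle g_{R^*}\rangle_R$ for all nonmaximal $R$. Then $\sum_{Q\in\cS}\int_{E_Q}g_Q\dmu\leq0$.
\end{lemma}
\begin{proof}
Since $\chi_{E_Q}=\chi_Q-\sum_{R:\,R^*=Q}\chi_R$, the sum equals
$$ \sum_{R\text{ maximal}}\int_Rg_R\dmu+\sum_{R\text{ nonmaximal}}\int_R(g_R-g_{R^*})\dmu,$$
and no term here is positive.
\end{proof}

\medskip

\section{Proof of \eqref{upper}}
Let $\T$ be as in Theorem \ref{laminarthm}, let $\vec w\in A_{\vec P}$, and fix any $c>[\vec w]_{A_{\vec P}}$. We keep the notation of Section 2 and write $v=v_{\vec w}$, $\vec\sigma=(\sigma_1,\ldots,\sigma_m)$ and $s_Q=\langle\vec\sigma\rangle_Q$. Then
\begin{equation}\label{Ap}
 v=\Phi(\vec\sigma)\qquad\mbox{and}\qquad\langle v\rangle_Q\leq c\,\Phi(s_Q)\quad\mbox{for }Q\in\T.
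\end{equation}
Take $f_j\in L^{p_j}(w_j)$; we may assume $f_j\geq0$. The functions $v$ and $\sigma_j$ are integrable on each member of $\T$, and by H\"older's inequality so is $f_j$. Put $F_Q=\prod_j\langle f_j\rangle_Q$.

\smallskip

\emph{Step 1. Linearization.} By monotone convergence, it suffices to estimate $Y=\max_{Q\in\cS}F_Q\chi_Q$ for a finite family $\cS\subset\T$. If $R\subsetneq Q$ are members of $\cS$ with $F_R\leq F_Q$, then deleting $R$ does not change $Y$. After finitely many deletions, $F_{R}>F_{R^*}$ for all nonmaximal $R\in\cS$, and hence
$$ Y=\sum_{Q\in\cS}F_Q\chi_{E_Q}.$$
With the same sets $E_Q$, define
$$ G_j=\sum_{Q\in\cS}\frac{\langle f_j\rangle_Q}{\langle\sigma_j\rangle_Q}\,\chi_{E_Q},\qquad j=1,\ldots,m.$$
The integrals $\int Y^pv\dmu$ and $\int G_j^{p_j}\sigma_j\dmu$ are finite, since $\cS$ is finite.

\smallskip

\emph{Step 2. The key estimate.} Consider the functions $D_Q=v-c\,\ell_{s_Q}(\vec\sigma)$. As $\ell_{s_Q}$ is affine and lies below $\Phi$, for all $Q,R\in\cS$ we have
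$$ \langle D_Q\rangle_R=\langle v\rangle_R-c\,\ell_{s_Q}(s_R)\geq\langle v\rangle_R-c\,\Phi(s_R)=\langle D_R\rangle_R.$$
Also $\langle D_R\rangle_R\leq0$, by \eqref{Ap}. Since $F_R>F_{R^*}$, it follows that
$$ F_R^p\langle D_R\rangle_R\leq F_{R^*}^p\langle D_R\rangle_R\leq F_{R^*}^p\langle D_{R^*}\rangle_R .$$
So Lemma \ref{parts} applies to $g_Q=F_Q^pD_Q$. Combining it with Lemma \ref{tangent}, for $s=s_Q$ and $y=\vec\sigma$, we get
\begin{align*}
 (1+\alpha)\int_XY^pv\dmu&\leq\sum_{Q\in\cS}F_Q^p\int_{E_Q}c(1+\alpha)\,\ell_{s_Q}(\vec\sigma)\dmu\\
 &\leq\int_XY^pv\dmu+\alpha\int_X\prod_{j=1}^m\lambda_j^{-p}G_j^p\sigma_j^{p/p_j}\dmu.
\end{align*}
Subtract $\int Y^pv\dmu$, divide by $\alpha$, and apply H\"older's inequality with the exponents $p_j/p$. The result is
\begin{equation}\label{key}
 \|Y\|_{L^p(v)}\leq\prod_{j=1}^m\lambda_j^{-1}\|G_j\|_{L^{p_j}(\sigma_j)}.
\end{equation}

\smallskip

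\emph{Step 3. Completion of the proof.} It remains to use the bound
\begin{equation}\label{Doob}
 \|G_j\|_{L^{p_j}(\sigma_j)}\leq p_j'\|f_j\|_{L^{p_j}(w_j)}.
\end{equation}
This is a form of Doob's inequality for the measure $\sigma_j\dmu$, and it too follows from Lemma \ref{parts}. Fix $j$, write $r=p_j$ and $t_Q=\langle f_j\rangle_Q/\langle\sigma_j\rangle_Q$, and let $g_Q=(r-1)t_Q^r\sigma_j-rt_Q^{r-1}f_j$. By Young's inequality,
$$ \langle g_Q\rangle_R=\big((r-1)t_Q^r-rt_Q^{r-1}t_R\big)\langle\sigma_j\rangle_R\geq-t_R^r\langle\sigma_j\rangle_R=\langle g_R\rangle_R,$$
and $\langle g_R\rangle_R\leq0$. Thus the lemma and H\"older's inequality give
$$ \int_XG_j^r\sigma_j\dmu\leq r'\int_XG_j^{r-1}f_j\dmu\leq r'\,\|G_j\|_{L^r(\sigma_j)}^{r-1}\|f_j\|_{L^r(w_j)},$$
which proves \eqref{Doob}.

Since $p_j'/\lambda_j=p_j/(p_j-1-\alpha)$, the estimates \eqref{key} and \eqref{Doob} yield $\|\M\|_{\vec w}\leq K(c)$. Letting $c\downarrow[\vec w]_{A_{\vec P}}$ proves Theorem \ref{laminarthm}, and with it \eqref{upper}. \qed

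\medskip

\section{On the sharpness of the constant}
In this section $\T$ is a tree and $q\in(0,1)$ is a parameter that will be taken close to $1$. We use the following fact from \cite{Me}.

\begin{lemma}\label{fraction}
Each $Q\in\T$ contains pairwise disjoint members of $\T$ of total measure $q\mu(Q)$.
\end{lemma}
\begin{proof}
Let $Q\in\T^k$. For $n=k+1,k+2,\ldots$, go through the members of $\T^n$ that lie in the part of $Q$ not yet selected, and select each one that keeps the total selected measure at most $q\mu(Q)$. As $q<1$, some set is rejected at every stage. So after stage $n$ the total exceeds $q\mu(Q)-\max_{R\in\T^n}\mu(R)$, which tends to $q\mu(Q)$.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Fix $c\geq1$ and $\e>0$, and let $\alpha=\Gamma^{-1}(c)$. Choose $\tau\in(0,1+\alpha)$ so that
\begin{equation}\label{tau}
 \prod_{j=1}^m\frac{p_j}{p_j-\tau}>K(c)-\e.
\end{equation}
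If $c>1$, choose $\beta\in(0,\alpha)$ with $\tau<1+\beta$. If $c=1$, put $\beta=0$, so that again $\tau<1+\beta$.

\smallskip

\emph{Step 1. A substitute for the variable $x\in(0,1]$.} Let $\mathcal A_0=\{X\}$, and obtain $\mathcal A_{k+1}$ by replacing each $Q\in\mathcal A_k$ with the sets given by Lemma \ref{fraction}. Let $A_k$ be the union of $\mathcal A_k$. Then $\mu(Q\cap A_n)=q^{n-k}\mu(Q)$ for $Q\in\mathcal A_k$ and $n\geq k$; in particular, $\mu(A_n)=q^n$. Define $U=q^n$ on $A_n\setminus A_{n+1}$, and $U=1$ on the null set $\bigcap_nA_n$. For $\gamma>-1$ and $Q\in\mathcal A_k$,
\begin{equation}\label{mean}
 \langle U^\gamma\rangle_Q=\sum_{n\geq k}(1-q)q^{n-k}q^{n\gamma}=q^{k\gamma}\kappa_q(\gamma),\qquad\mbox{where }\ \kappa_q(\gamma)=\frac{1-q}{1-q^{1+\gamma}}.
\end{equation}
Note that $\kappa_q(\gamma)\to1/(1+\gamma)$ as $q\to1$.

\smallskip

\emph{Step 2. The weights.} Take $w_1=\ldots=w_m=U^\beta$. Then $v_{\vec w}=U^\beta$ and $\sigma_j=U^{\gamma_j}$, where $\gamma_j=-\beta/(p_j-1)>-1$. We claim that $[\vec w]_{A_{\vec P}}\leq c$ for $q$ close to $1$. This is trivial for $c=1$, so let $c>1$.

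Given $R\in\T$, let $k$ be the largest integer such that $R$ lies in a member of $\mathcal A_k$; it exists because $\mu(A_k)\to0$. Then $R\cap A_{k+1}$ is a disjoint union of members of $\mathcal A_{k+1}$, and $U=q^k$ on the rest of $R$. With $\theta=\mu(R\setminus A_{k+1})/\mu(R)$, formula \eqref{mean} gives
$$ \langle U^\gamma\rangle_R=q^{k\gamma}h_q(\gamma,\theta),\qquad\mbox{where }\ h_q(\gamma,\theta)=\theta+(1-\theta)q^\gamma\kappa_q(\gamma).$$
Since $\beta+\sum_j\gamma_jp/p_j'=0$, the powers of $q^k$ cancel in the $A_{\vec P}$ product, and so
$$ [\vec w]_{A_{\vec P}}\leq\max_{0\leq\theta\leq1}\ h_q(\beta,\theta)\prod_{j=1}^mh_q(\gamma_j,\theta)^{p/p_j'}.$$
As $q\to1$, we have $h_q(\gamma,\theta)\to(1+\theta\gamma)/(1+\gamma)$ uniformly in $\theta\in[0,1]$. By \eqref{Gamma}, the expression under the maximum therefore tends uniformly to $\Gamma(\beta)/\Gamma(\theta\beta)$. This is at most $\Gamma(\beta)<c$, and the claim follows.

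\smallskip

\emph{Step 3. The functions.} Take $f_j=U^{-\tau/p_j}$, and note that $\tau/p_j<1$. The integral $I=\int_XU^{\beta-\tau}\dmu$ is finite by \eqref{mean}, and
$$ \prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}=I^{1/p}=\|U^{-\tau/p}\|_{L^p(v_{\vec w})}.$$
At a point of $A_k\setminus A_{k+1}$, average over the member of $\mathcal A_k$ that contains it. By \eqref{mean}, this shows that $\M\vec f\geq U^{-\tau/p}\prod_j\kappa_q(-\tau/p_j)$ almost everywhere. Consequently,
$$ \|\M\|_{\vec w}\geq\prod_{j=1}^m\kappa_q(-\tau/p_j)\ \xrightarrow{\ q\to1\ }\ \prod_{j=1}^m\frac{p_j}{p_j-\tau}.$$
By \eqref{tau} and Step 2, both parts of \eqref{lower} hold once $q$ is close enough to $1$.
\end{proof}

\medskip

\section{On the relation to the Bellman function}
This section is a commentary and is not used in the proofs. Substituting $s_j^*=\lambda_jr_j$ in the definition of the function $B$ in \cite[Section 2]{GJOW}, one finds that
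$$ B(s;t,u)=\frac{1+\alpha}{\alpha}\,t^p\,\inf\big\{u-c\,\ell_r(s)\,:\,r\in(0,\infty)^m,\ r_1r_2\ldots r_m=t\big\}.$$
So the planes $\ell_r$ are implicit in \cite{GJOW}. There, however, the multiplier $t^p$ is tied to the point of tangency $r$. As $r$ is compared with averages of $\vec\sigma$, the variable $t$ is made to track the maximal function of $\vec\sigma$. The outcome is a testing estimate, and an embedding theorem is needed to reach $\vec f$.

Step 2 of Section 3 shows that the tie is unnecessary. The point of tangency can simply be $\langle\vec\sigma\rangle_Q$ for the current set $Q$, and the multiplier can be any nonnegative quantity that grows as $Q$ shrinks. In particular it can be $F_Q^p$, and then $\vec f$ is reached at once.

The numbers $\lambda_j$ are dictated by the weights $w_j(x)=x^\alpha$ on $(0,1]$. For these, $\sigma_j(x)=\lambda_j\langle\sigma_j\rangle_{(0,x]}$, and $y_j=\lambda_js_j$ is precisely the case of equality in Lemma \ref{tangent}.

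\section*{Artificial Intelligence Statement}
The argument and the text of this note were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{Bu} S. M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. 340 (1993), 253--272.

\bibitem{CD} W. Chen and W. Dami\'an, \emph{Weighted estimates for the multisublinear maximal function}, Rend. Circ. Mat. Palermo 62 (2013), 379--391.

\bibitem{DLP} W. Dami\'an, A. K. Lerner and C. P\'erez, \emph{Sharp weighted bounds for multilinear maximal functions and Calder\'on--Zygmund operators}, J. Fourier Anal. Appl. 21 (2015), 161--181.

\bibitem{El} E. B. Elliott, \emph{A simple exposition of some recently proved facts as to convergency}, J. London Math. Soc. 1 (1926), 93--96.

\bibitem{GJOW} T. Ga\l\k{a}zka, Y. Jiao, A. Os\k{e}kowski and L. Wu, \emph{Sharp weighted estimates for the multilinear maximal operator}, arXiv:2610.09515 (2026).

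\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{A maximal theorem with function-theoretic applications}, Acta Math. 54 (1930), 81--116.

\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres and R. Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory}, Adv. Math. 220 (2009), 1222--1264.

\bibitem{LMS} K. Li, K. Moen and W. Sun, \emph{The sharp weighted bound for multilinear maximal functions and Calder\'on--Zygmund operators}, J. Fourier Anal. Appl. 20 (2014), 751--765.

\bibitem{Me} A. D. Melas, \emph{The Bellman functions of dyadic-like maximal operators and related inequalities}, Adv. Math. 192 (2005), 310--340.

\bibitem{Mu} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. 165 (1972), 207--226.

\bibitem{Ni} E. N. Nikolidakis, \emph{An alternative proof of a sharp generalization of an integral inequality for the dyadic maximal operator and applications}, arXiv:1604.02789 (2016).

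\bibitem{Os} A. Os\k{e}kowski, \emph{Best constants in Muckenhoupt's inequality}, Ann. Acad. Sci. Fenn. Math. 42 (2017), 889--904.

\bibitem{Sa} E. T. Sawyer, \emph{A characterization of a two-weight norm inequality for maximal operators}, Studia Math. 75 (1982), 1--11.

\end{thebibliography}

\end{document}
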